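\documentclass[1p]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newproof{pf}{Proof}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The inclusion chromatic index of graphs with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inclusion chromatic index $\chi'_\subset(G)$ is the smallest number of colours in a proper edge colouring of $G$ in which every vertex sees, for each of its neighbours, a colour missing at that neighbour. Kwa\'sny and Przyby{\l}o conjectured the bound $\chi'_\subset(G)\le\lceil(1+\frac1{\delta-1})\Delta\rceil$ in terms of the minimum degree $\delta$ and the maximum degree $\Delta$, and proved that $\chi'_\subset(G)\le(1+\frac4\delta+o(1))\Delta$ for fixed $\delta$. We prove the conjectured bound, with no error term, for every fixed $\delta$ above an absolute constant and all sufficiently large $\Delta$. It is attained by complete bipartite graphs. We also show that $\chi'_\subset(G)\le(1+\frac1{\delta-2}+o(1))\Delta$ for every fixed $\delta\ge3$.
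\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. The \emph{palette} of a vertex in an edge colouring is the set of colours on its edges, and the other colours are \emph{missing} at it. A proper edge colouring is \emph{inclusion-free} if no palette is a subset of the palette of an adjacent vertex. For a graph $G$ with minimum degree $\delta\ge2$ and maximum degree $\Delta$, the \emph{inclusion chromatic index} $\chi'_\subset(G)$ is the minimum number of colours in such a colouring. Kwa\'sny and Przyby{\l}o~\cite{KP} studied this invariant in response to a question of Simonyi. It is also known as the strict neighbour-distinguishing index.

If adjacent palettes are only required to differ, we obtain adjacent vertex distinguishing colourings. Zhang, Liu and Wang~\cite{Zhang} conjectured that $\Delta+2$ colours suffice for these in every connected graph other than $K_2$ and $C_5$. For large $\Delta$, Hatami~\cite{Hatami} proved the bound $\Delta+300$, and Joret and Lochet~\cite{Joret} the bound $\Delta+19$. Forbidding inclusions is more expensive, since complete bipartite graphs need $(1+\frac1{\delta-1})\Delta$ colours~\cite{KP}. The general upper bounds from~\cite{KP} are $3\Delta-1$ and, for fixed $\delta$,
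\begin{equation}\label{old}
\chi'_\subset(G)\le\left(1+\frac4\delta\right)\Delta+O\left(\Delta^{2/3}\log^4\Delta\right).
\end{equation}
The later work known to us concerns special classes, such as subcubic graphs~\cite{ChenLi,Gu} and bipartite graphs with degrees at most three on one side~\cite{CLZ}.

We show that, for all but finitely many $\delta$, the right-hand side of~\eqref{old} can be replaced by the optimal value $\lceil(1+\frac1{\delta-1})\Delta\rceil$ once $\Delta$ is large. Section~\ref{sec:ext} describes two families of extremal graphs, and Section~\ref{sec:main} states the results. In Section~\ref{sec:gen} we prove a rounding lemma and deduce a bound valid for every $\delta\ge3$. The main theorem is proved in Section~\ref{sec:proof}.

\section{Extremal Graphs}\label{sec:ext}

\begin{proposition}[\cite{KP}]\label{prop:KP}
If $2\le\delta\le\Delta$, then $\chi'_\subset(K_{\Delta,\delta})=\Delta+\lceil\frac{\Delta}{\delta-1}\rceil$.
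\end{proposition}

The same number of colours can be forced by just $\delta-1$ vertices with a common neighbourhood. Such sets will need separate treatment in our proof.

\begin{proposition}\label{prop:twins}
Let $\delta\ge3$. Suppose $G$ contains a set $T$ of $\delta-1$ vertices with the same $\Delta$ neighbours, each of which has degree $\delta$ and is adjacent to one of two given vertices outside $T$. Then $\chi'_\subset(G)\ge\Delta+\lceil\frac{\Delta}{\delta-1}\rceil$.
\end{proposition}

\begin{pf}
Take an inclusion-free colouring with $\Delta+k$ colours. Consider an edge at a neighbour of $T$, and suppose its colour is missing at $j$ vertices of $T$. Give it weight $j$ if it leads to $T$, and $\max\{j-1,0\}$ otherwise. The weights at each neighbour of $T$ sum to at least $\delta-2$. A colour with $j\ge1$ contributes at most $j(\delta-1-j)+2(j-1)\le j(\delta-2)$ in total. Hence $(\delta-2)\Delta\le(\delta-2)(\delta-1)k$.
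$\Box$
\end{pf}

\section{Conjecture and Main Result}\label{sec:main}

For $\delta\ge3$ the conjecture of Kwa\'sny and Przyby{\l}o reads as follows.

\begin{conjecture}[\cite{KP}]\label{conj}
Every graph $G$ with minimum degree $\delta\ge3$ and maximum degree $\Delta$ satisfies $\chi'_\subset(G)\le\lceil(1+\frac1{\delta-1})\Delta\rceil$.
\end{conjecture}

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta_0$ with the following property. For every $\delta\ge\delta_0$ there is $\Delta_0$ such that every graph $G$ with minimum degree at least $\delta$ and maximum degree $\Delta\ge\Delta_0$ satisfies
$$\chi'_\subset(G)\le\left\lceil\left(1+\frac1{\delta-1}\right)\Delta\right\rceil.$$
\end{theorem}

By Proposition~\ref{prop:KP} this is sharp for every such pair $\delta,\Delta$. Using the bound $3\Delta-1$ for $\Delta<\Delta_0$, we also obtain the following.

\begin{corollary}
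For every $\delta\ge\delta_0$ there is $C$ such that $\chi'_\subset(G)\le(1+\frac1{\delta-1})\Delta+C$ for all graphs $G$ with minimum degree at least $\delta$ and maximum degree $\Delta$.
\end{corollary}

Our $\delta_0$ is very large. We do not settle Conjecture~\ref{conj} for $\delta<\delta_0$ or for $\Delta<\Delta_0(\delta)$. For small $\delta$ we prove a weaker bound, which still improves~\eqref{old}.

\begin{theorem}\label{thm:all}
For every fixed $\delta\ge3$, every graph $G$ with minimum degree at least $\delta$ and maximum degree $\Delta$ satisfies $\chi'_\subset(G)\le(1+\frac1{\delta-2}+o(1))\Delta$.
\end{theorem}

As in~\cite{KP}, we separate vertices of small and large degree and reserve a few colours for the edges between the former. We use the theorems of Hall, K\H{o}nig and Vizing, and two standard forms of the Birkhoff--K\H{o}nig theorem, see~\cite{Schrijver}. First, a non-negative integer matrix with all line sums equal is a sum of permutation matrices. Second, a non-negative matrix with row sums $1$ and column sums at most $1$ gives the marginals of a random injection from rows to columns. We also need two probabilistic tools, see~\cite{AlonSpencer,McDiarmid}.

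\begin{theorem}[\textbf{The Local Lemma}]
Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $D$ of the others. If $ep(D+1)\le1$, then with positive probability none of them occurs.
\end{theorem}

\begin{theorem}[\textbf{McDiarmid's Inequality}]
If $W$ is determined by independent trials, the $i$th of which can change it by at most $c_i$, then $\PP(|W-\mathbf EW|>t)\le2\exp(-2t^2/\sum_ic_i^2)$ for all $t>0$.
\end{theorem}

\section{General Bound}\label{sec:gen}

From now on $\delta\ge3$ is fixed, $G$ has minimum degree at least $\delta$, and its maximum degree $\Delta$ is large. Asymptotic notation refers to $\Delta\to\infty$, with constants depending on $\delta$. We write polylog for $\log^{O(1)}\Delta$ and put
$$\eps=1/\log\Delta,\qquad\eta=\eps^3.$$

A vertex is \emph{big} if its degree exceeds $\Delta^{0.3}$, and \emph{small} otherwise. We split the small vertices into \emph{nodes}. A vertex of degree $\delta$ is a single node. At any other small vertex we list the edges, starting with those leading to big vertices, and cut the list into segments of between $\delta+1$ and $2\delta+1$ edges. Each segment forms a node. Thus a small vertex has at most one node with both big and small neighbours.

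A node with only big neighbours is a \emph{hyperedge}, and we treat it as the set of these neighbours. Each hyperedge gets a uniformly random cyclic order, and each member is \emph{eligible} for the $\delta-1$ members following it. At any other node, each big neighbour is eligible for all other big neighbours.

A \emph{scheme} consists of the following data.
\begin{itemize}
\item A partition of the big vertices into \emph{parts} of size $O(1)$. Any two vertices of a part have a common neighbour.
\item For each part $P$, a probability distribution $\nu$ on some subsets of $P$, called \emph{labels}, each of probability at least $1/\mathrm{polylog}$. A \emph{type} $\omega$ chooses a label $\omega_P$ for every part, and $\nu$ also denotes the product measure. A type \emph{blocks} the vertices lying in its labels.
\item A random set $F$ of edges, and for each $f\in F$ a random \emph{request} $R_f$ prescribing labels for some parts. Each of these parts contains an end of $f$ or a neighbour of a node incident with $f$. Some type must \emph{suit} $f$, that is, agree with $R_f$ and block neither end of $f$.
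\end{itemize}
The set $F$ and the requests are determined by independent trials. Each edge depends on $O(1)$ trials, and on none if both its ends are big. Each trial affects $O(1)$ edges, at bounded distance from one another.

A part $P$ is \emph{heavy} for a big vertex $x$ if $x\in P$, or if at least $\Delta^{0.9}$ nodes adjacent to $x$ have a neighbour in $P$. As nodes have bounded degree, each vertex has $O(\Delta^{0.1})$ heavy parts, and each part is heavy for $O(\Delta^{0.1})$ vertices.

An \emph{allocation} at $x$ couples the trials of each edge $f$ at $x$ with a random labelling $\omega_f$ of the parts heavy for $x$, which agrees with $R_f$ and does not block $x$. Up to $\sqrt\Delta$ edges may be omitted. The \emph{load} of the allocation is
$$\max_\omega\ \sum_f\frac{\PP(f\in F,\ \omega_f=\omega)}{\nu(\omega)},$$
and we require every summand to be at most polylog.

\begin{lemma}\label{lem:round}
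Let $\Delta\le K\le3\Delta$, and suppose every big vertex has an allocation of load at most $(1-\eta^2)K$. Then we can split $K$ colours into sets $X,Y,Z$ with $|Y|=\Theta(\eta^3\Delta)$ and $|Z|=O(\Delta^{0.8})$, give types to the colours of $X\cup Z$, fix the outcomes of the trials, and colour $F$ properly so that the following hold.
\begin{enumerate}[(i)]
\item The type of the colour of each edge suits that edge. The colour lies in $Z$ if both ends are small, and in $X$ otherwise.
\item Distinct edges at adjacent small vertices have distinct colours.
\item Let $x,y$ be adjacent big vertices. If the expected number of edges of $F$ at $x$ is $\Omega(\deg x)$, then one of them has a colour not used by $F$ at $y$. If an expected $\Omega(\deg x)$ of them are suited by some type with the label $\{y\}$, then one of them has a colour with this label.
\item For equal or adjacent big vertices, each combination of labels of their parts has frequency in $X$ within $\Delta^{-0.01}$ of its probability.
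\end{enumerate}
Moreover, at each big vertex we may name a set of its edges, the membership of each edge depending on its trials, and require the size of this set to be within $\Delta^{0.9}$ of its mean.
\end{lemma}

\begin{pf}
Let $L=\lceil\Delta^{0.1}\rceil$. Form $X$ from $L$ sets $X_i$ of size $\lfloor(1-\eta^3)K/L\rfloor$, and $Z$ from $L$ sets $Z_i$ of size $\lceil\Delta^{0.7}\rceil$. The colours of $X_i\cup Z_i$ share a type $\omega^i$, drawn independently from $\nu$. Each big vertex also \emph{bans} each index $i$ independently with probability $\eta^3$. We regard the bans as further coordinates of $\omega^i$.

Let $f$ be an edge with a big end and $R$ a possible request. We define some probability densities with respect to $\nu$. Let $n_{f,R}\le\mathrm{polylog}$ be the density of $\nu$ conditioned on suiting $f$ and being banned by neither end. For a big end $x$, let $g_x$ be the density of $\omega_f$ given $f\in F$ and $R_f=R$, multiplied by $\mathbf 1[x\text{ does not ban}]/(1-\eta^3)$. If the other end is small, let $g$ be $g_x$ times the factors $\mathbf 1[\omega_P=S]/\nu(S)$ for the labels $S$ that $R$ prescribes in parts $P$ not heavy for $x$. If the other end $w$ is big, let $g=g_xg_w$.

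We take $g=n_{f,R}$ instead in three exceptional cases: if $f$ is omitted, if $\PP(f\in F,R_f=R)<\Delta^{-0.001}$, or if the ends of $f$ are big and have a common heavy part. The last case concerns $O(\Delta^{0.2})$ edges at each vertex, and every edge has $O(1)$ possible requests. Finally put
$$g_{f,R}=(1-\Delta^{-0.001})g+\Delta^{-0.001}n_{f,R}\le\Delta^{0.002}.$$
Perform the trials, and let each $f\in F$ with a big end independently choose an index $i$ with probability proportional to $g_{f,R_f}(\omega^i)$.

Each assertion in the next two paragraphs fails with probability at most $\exp(-\Delta^{\Omega(1)})$. By McDiarmid's Inequality, (iv) and the final requirement hold, and $\sum_ig_{f,R}(\omega^i)=(1\pm\Delta^{-0.01})L$. Now fix $x$ and $i$, and condition on the labels of $\omega^i$ heavy for $x$ and on the ban of $x$. The sum $\sum_{f\in F,\,f\ni x}g_{f,R_f}(\omega^i)$ has mean at most
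$$\frac{1-\eta^2}{1-\eta^3}K+\Delta^{0.999}\,\mathrm{polylog}.$$
A remaining variable affects $O(\Delta^{0.9})$ terms belonging to edges with a small end, each of which involves $O(1)$ such variables. It affects $O(\Delta^{0.1})$ other terms, each of which involves $O(\Delta^{0.1})$ variables. So the squared effects sum to $O(\Delta^{1.904})$, and our sum is at most $(1-\eta^2/2)K$. Consequently at most $(1-\eta^2/3)K/L\le|X_i|-\Delta^{0.8}$ edges at $x$ choose $i$.

Every possible request of an edge with two small ends is met by some $\omega^i$, and we give the edge such an index. In the second situation of (iii) there are $\Omega(\deg x)$ relevant edges. Because of the term $n_{f,R}$, each chooses an index with the label $\{y\}$ with probability at least $\Delta^{-0.002}$, so one of them does. In the first situation, likewise, some edge at $x$ chooses an index banned by $y$.

There are $\Delta^{O(1)}$ assertions per vertex, each depending on variables within bounded distance of it. By the Local Lemma they can all hold together. For each $i$, colour the edges with two big ends and index $i$ from $X_i$ by Vizing's theorem. Colour the other edges of $F$ greedily from their sets $X_i$ or $Z_i$. This is possible because properness at small vertices and (ii) exclude only $O(\Delta^{0.6})$ colours for each edge.
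$\Box$
\end{pf}

\noindent\textsc{Proof of Theorem~\ref{thm:all}.}
Let $F=E(G)$. Each big vertex $y$ forms a part, with label $\{y\}$ with probability $\frac1{\delta-1}$ and $\emptyset$ otherwise. At each hyperedge $e$, every $y\in e$ independently picks a uniformly random vertex $x$ eligible for it, and $\{y\}$ is requested on $xe$.

For $f=xe$, a vertex $y$ for which $x$ is eligible gets the label $\{y\}$ in $\omega_f$ exactly when this is requested. All other labels of $\omega_f$, and all labels for other edges at $x$, are drawn from $\nu$ conditioned on not blocking $x$. Every $\omega_f$ then has this conditional law, so the load is at most $\frac{\delta-1}{\delta-2}\Delta$.

Apply Lemma~\ref{lem:round} with $K=(\frac{\delta-1}{\delta-2}+o(1))\Delta$. By (i), a node sees a colour missing at any given big neighbour: a requested one if it is a hyperedge, and one from $Z$ otherwise. Adjacent small vertices are handled by (ii), and adjacent big vertices by (iii). The palette of a big vertex is too large to lie in that of a small one.
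$\Box$

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $k=\lceil\Delta/(\delta-1)\rceil$ and $K=\Delta+k$. A vertex may now be blocked only with probability about $1/\delta$, while requests still arrive at rate $1/(\delta-1)$. We close this gap in two ways. Vertices sharing most of their hyperedges are put into one part and miss almost disjoint sets of colours. If $x$ and $y$ do not share most hyperedges, then $x$ moves colours missing at $y$ to the edges that need them. Configurations resembling those of Section~\ref{sec:ext} leave no room for error and are treated exactly.

We use the absolute constants
$$\gamma=10^{-4},\quad a=6/\gamma,\quad\kappa=10^{-9},\quad r_0=\frac2{\kappa\gamma},\quad\tau=\frac1{4r_0+4},\quad\beta=\frac{\tau^2}8.$$
We assume that $\delta$ is large in terms of these, and put $\theta=\delta^{-1/2}$. For bookkeeping, every big vertex gets dummy edges raising its degree to $\Delta$.

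\paragraph{Groups}
For distinct big vertices $x,y$ let
$$c(x,y)=\frac1\Delta\sum_{e\ni x,y}\frac{\delta-1}{|e|-1},$$
where the sum is over hyperedges. Put $c(x,x)=1$ and $d=1-c$. Then $\sum_xc(x,y)\le\delta$. Counting hyperedges through $y$ gives $c(x,y)+c(y,z)\le c(x,z)+1$, so $d$ is a pseudometric. Distances and closed balls $B(y,r)$ now refer to $d$. We call $x,y$ \emph{far} if $d(x,y)\ge\beta$.

\begin{claim}\label{cl:groups}
There are disjoint sets of big vertices, called groups, each either narrow or wide, such that:
\begin{enumerate}[(i)]
\item a group $Q$ has diameter at most $6\gamma$, distance more than $1/5$ from other groups, and $(1-\gamma)\delta\le|Q|\le(1+4\gamma)\delta$; each of its vertices is far from all but $5\gamma\delta$ big vertices outside $Q$;
\item a narrow group has at most $\delta$ vertices, each far from all big vertices outside it;
\item if $y$ is in no group, then any $\delta-1$ other big vertices include at least $\gamma\delta$ far from $y$;
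\item if $y$ is in a wide group $Q$ and $E$ is a set of $\delta-1$ other big vertices, then
$$\sum_{x\in E\cap Q}\frac{d(x,y)}2+\sum_{x\in E\setminus Q\text{ far from }y}\kappa\,d(x,y)\ \ge\ \frac15+\frac{|E\setminus Q|}\delta.$$
\end{enumerate}
\end{claim}

\begin{pf}
Call $y$ \emph{central} if $|B(y,\gamma)|\ge(1-\gamma)\delta$. In that case $\sum_xc(x,y)\le\delta$ gives $|B(y,\frac12)|\le(1+4\gamma)\delta$. So two central vertices within distance $1/4$ have intersecting $\gamma$-balls. The central vertices therefore split into clusters of diameter at most $2\gamma$, at mutual distances above $1/4$.

Call $y$ \emph{sharp} if $\sum_{x\in A}d(x,y)\le\frac12$ for some set $A$ of size $\delta-r$ with $r\le r_0$. Then $y$ is central and $\sum_{x\notin A}c(x,y)\le r+\frac12$. Hence $|B(y,\tau)|\le\delta$, while $|B(y,\tau/4)|\ge|A|-2/\tau\ge\delta-3/\tau$. Divide $(\tau/2,\tau]$ into $4/\tau$ intervals of length $\beta$. One of them, say $(s,s+\beta]$, contains no distance from $y$.

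If a cluster has a sharp vertex, we choose one such $y$ and take $B(y,s)$ as a narrow group. Otherwise we choose any $y$ in the cluster and take $B(y,3\gamma)$ as a wide group. Now (i) and (ii) follow.

For non-central $y$, any $\delta-1$ other vertices include $\gamma\delta$ at distance above $\gamma$, which gives (iii) and (iv). A central vertex in no group belongs to a cluster with a narrow group. It is far from that group, and thus from all but $5\gamma\delta$ vertices, which gives (iii). Finally let $y$ in (iv) be central. Vertices outside $Q$ are at distance above $\gamma$ from $y$, so the left-hand side is at least $2$ if $|E\setminus Q|>r_0$. Otherwise it exceeds $1/4$, since $y$ is not sharp.
$\Box$
\end{pf}

The parts of our scheme are the groups and the remaining single big vertices. In a narrow group $Q$, call two vertices \emph{twins} if they are joined by a chain of steps of length less than $\eps$. The group is \emph{loose} if all its twin classes have at most $\delta-2$ vertices, and \emph{tight} otherwise.

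A tight group contains a set $T$ of $\delta-1$ twins. All but $O(\eps\Delta)$ edges at each vertex of $T$ lead to hyperedges of the form $T\cup\{z\}$. Write $Q\setminus T=\{v\}$, where $v$ is only a formal symbol if $Q=T$. There are two cases.
\begin{itemize}
\item $Q$ is \emph{closed} if at least $(1-\sqrt\eps)\Delta$ hyperedges equal $Q$. These are its \emph{copies}, and all its vertices are \emph{rigid}.
\item Otherwise $Q$ is \emph{open}. Its \emph{copies} are the hyperedges $T\cup\{z\}$, and only the vertices of $T$ are \emph{rigid}. At least $\sqrt\eps\Delta/2$ copies have $z\notin Q$.
\end{itemize}

\paragraph{Labels}
For $y$ in no group let $\nu(\{y\})=p:=(1-\theta)/\delta$. For rigid $y$ let $\nu(\{y\})=1/\delta$. For the vertex $v$ of an open group, if it exists, let $\nu(\{v\})=1/\delta-\eta$.

A wide or loose group $Q$ has a random partition into \emph{cells}. With probability $1$ if $Q$ is wide, and $\eta$ if it is loose, we take $\lfloor\delta/100\rfloor$ uniformly random disjoint pairs. All other cells are singletons. Let $h$ be the probability that a given vertex is paired. Then $0.019\le h\le0.021$ for wide $Q$, and the same bounds hold for $h/\eta$ for loose $Q$. Put
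$$p=\frac{1-4h/\delta}\delta,\qquad p'=\frac p{1-p},\qquad\nu(\{y\})=(1-h)p,$$
and $\nu(S)=\PP(S\text{ is a cell})/(\delta-2)$ for pairs $S$. A vertex of $Q$ is blocked with probability $q=(1-h)p+h/(\delta-2)$, and
\begin{equation}\label{eq:q}
p\le q\le\frac1\delta-\frac h{\delta^2},\qquad 1-\frac{4h}{\delta-1}\le(\delta-1)p'\le1.
\end{equation}
In every part the remaining probability goes to $\emptyset$. It is zero for closed groups and $\Omega(\eta)$ otherwise.

\paragraph{Requests of parts that are not tight}
At each node, the parts containing its neighbours take turns to place requests. The \emph{large} parts, which contain more than $\delta/2$ of its neighbours, go first. There are at most three of them. A request on an edge $xs$ is \emph{outer} if it concerns a part not containing $x$. We call $x$ \emph{saturated} at $s$ once $xs$ has $a$ outer requests. There will be at most $2\delta+1$ outer requests at a node, and hence at most $\gamma\delta/2$ saturated vertices.

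A part $P$ that is not tight places requests only at hyperedges. At a hyperedge $e$ it samples fresh cells, a one-vertex part being a single cell. Each cell meeting $e$ gets a probability distribution on $e$. For a pair $S$, this is uniform on the vertices outside $S$ that are eligible for a fixed member of $S\cap e$. For a singleton $\{y\}$, it is supported on the set $E$ of vertices eligible for $y$, as follows.
\begin{enumerate}
\item[(R1)] If $P$ is not large, give $p'$ to each vertex of $E\cap P$ and $p$ to each vertex of $E\setminus P$. Divide the rest, which is at most $2\theta$, equally among the unsaturated vertices of $E\setminus P$ far from $y$. By Claim~\ref{cl:groups} there are at least $\gamma\delta/2$ of them.
\item[(R2)] If $P$ is large and wide, start with the same values $p'$ and $p$. Raise them by factors of at most $1+d(x,y)/2$ for $x\in E\cap P$, and at most $1+\kappa d(x,y)$ for far $x\in E\setminus P$, until they sum to $1$. The initial deficit is at most $0.1/\delta+pp'|E\setminus P|$ by~\eqref{eq:q}, so Claim~\ref{cl:groups}(iv) makes this possible.
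\item[(R3)] If $P$ is large and loose, use the uniform distribution on $E$. When $|e|=\delta$, mix it with the law of $\pi(y)$, giving the latter weight $\eps^2$. Here $\pi$ is defined as follows. Arrange $e$ in a circle so that each twin class of $P$ meets it in a randomly ordered interval, and rotate by the largest length $m$ of these intervals.
\end{enumerate}
In (R3) we have $1\le m\le\delta-2$. Thus $\pi$ has no fixed point, and for distinct twins $x,y$,
\begin{equation}\label{eq:twin}
\PP(\pi(y)=x)\le\frac{\max\{2m-\delta,0\}}{m(m-1)}<\frac1{\delta-1},
\end{equation}
since $m(m-1)-(2m-\delta)(\delta-1)=(\delta-m)(\delta-m-1)>0$.

All probabilities assigned to cells are at most $1.001/\delta$. Their sum at a given $x\in e$ is at most $0.51$ if $P$ is not large. It is at most $0.992$ if pairs were formed, as there are then at most $0.991\delta$ cells. In the remaining case, which falls under (R3), it is at most $1$. So there is a random injection of the cells into $e$ with these marginals. A cell sent to $x$ is requested on $xe$.

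\paragraph{Requests of tight groups}
Let $Q$ be tight. Every edge at a rigid $x\in Q$ will get a \emph{class} in $(T\cup\{v\})\setminus\{x\}$. Class $y$ means that $\{y\}$ is requested. The exception is that class $v$ means $\emptyset$ when $v$ is formal, and also on the edges joining $T$ to $v$ in an open group. An \emph{arc} $x\to y$ at a node $s$ means that $\{y\}$ is requested on $xs$.

For a node $s$ let $J=N(s)\cap Q$. An edge at a rigid vertex, possibly a dummy, is \emph{single} unless it leads to a node with $|J|\ge2$. An edge between rigid vertices counts at both ends. In a closed group, rename the vertices so that $v$ has the most single edges. We speak of a \emph{tie} if another vertex has as many.

Consider the nodes with $J\ne\emptyset$ other than copies. If $|J|\ge2$, and $v\in J$ or there is a tie, the node gets a directed cycle through $J$. In an open group we ignore the nodes with $J=\{v\}$ that are not hyperedges. All other nodes are \emph{needy}, and they are of three kinds:
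\begin{enumerate}
\item[(A)] those with at least $\sqrt\delta$ small neighbours or with no big neighbour outside $J$;
\item[(B)] the others with $|J|=1$;
\item[(C)] the others with $|J|\ge2$.
\end{enumerate}
A needy node normally gets a directed path through $J$, whose first vertex is requested on an edge not leading to $Q$. A \emph{leaf} is a needy node with $J=T$ that has degree $\delta$, or is of kind (C) with only one big neighbour outside $T$. Its \emph{stem} is the edge to its last neighbour, or to that big neighbour, respectively.

\emph{Step 1: private colours.} This step concerns closed groups only. It uses $O(1)$ \emph{private} colours, later taken from $Y$, which appear on no other edges at $Q$. A node with $J=\{v\}$ is \emph{bad} if it has at least $\sqrt\delta$ edges to small neighbours, all but at most one of them stems. A big neighbour of $v$ is \emph{bad} if more than half of its real edges are stems. Such a vertex lies in no group, by Claim~\ref{cl:groups}(i). Nothing is bad for two groups. Choose one \emph{special} stem at each bad node or vertex.

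Suppose there is a bad $w_0$, with special stem $s_0w_0$. Take the edges of $\delta-2$ copies, the edges from $s_0$ to $T$, the edge $vw_0$ and an auxiliary edge $vs_0$. They form a bipartite graph of maximum degree $\delta$, which we colour properly with $\delta$ private colours. Now move the colour $b$ of $vs_0$ to $s_0w_0$. These copies and $s_0$ see all $\delta$ colours, and each vertex of $Q$ misses one. The colour $b$ is missing at $v$. It is also missing at some $u\in T$, since it occurs at only $\delta-2$ vertices of $T$. Give $b$ to all special stems, and give their leaves other than $s_0$ fixed paths starting at $u$. No requests are placed on these stems or by any part at $s_0$.

Next choose $\Delta_1\equiv\Delta\pmod{\delta-1}$ with $\delta\le\Delta_1\le2\delta-2$. Colour $\Delta_1$ further copies with new private colours by Proposition~\ref{prop:KP}. Disregarding everything coloured in this step, each vertex of $Q$ has $k'(\delta-1)$ edges and there are $k'\delta$ colours, for some $k'=k-O(1)$. Also $v$ still has at least as many single edges as any other vertex, because there are no leaves in a tie.

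\emph{Step 2: the other needy nodes.} Nodes of kind (A) get fixed paths. Each of them that is neither bad nor a leaf has two edges to small neighbours which are special for no group and, if $J=\{v\}$, are not stems of $Q$. Indeed, if it has a special edge, then it has many stems of another group. By Hall's theorem these nodes can choose distinct such edges, on which they request their first vertices. A leaf of kind (A) uses its stem and starts its path at the vertex requested there by the other end, if any. Two leaves with a common stem start at the same vertex.

A node of kind (B) with $J=\{y\}$ requests $\{y\}$ by rule (R1) with $p=\nu(\{y\})$. If it is not a hyperedge, we take for $E$ between $\delta-1-\sqrt\delta$ and $\delta-1$ of its other big neighbours. The rest in (R1) is again at most $2\theta$.

Nodes of kind (C) with the same $J$ are put in \emph{bundles} of $\delta-1$. Fix a directed cycle through $J$. In each bundle we distribute, uniformly at random, the $|J|$ paths obtained by deleting one arc and $\delta-1-|J|$ instances of the cycle. The $O(1)$ \emph{leftover} nodes get fixed paths. The first vertex of a path is requested on the edge to a uniformly random big neighbour outside $J$ that is eligible for some vertex of $J$. If there are at least two big neighbours outside $J$, then at least two qualify.

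\emph{Step 3: balancing the classes.} Regard each single edge as a one-vertex path. Each rigid vertex then lies on the same number $j$ of paths and cycles, with $j=O(\sqrt\eps\Delta)$, and $j=O(\eps\Delta)$ if $Q$ is open. The multiset of these paths and cycles is not random. Except in a tie, cycles inside $T$ occur only in bundles. Hence:
\begin{equation}\label{eq:paths}
\begin{gathered}
\text{the paths and cycles inside $T$ have total order at most}\\
\text{$\delta-1$ times the number of paths among them.}
\end{gathered}
\end{equation}

Let $Q$ be closed, with $N$ paths and $n_y$ single edges at $y$. We claim that each $y$ occurs at most $N$ times in total as a first or last vertex. In a tie all paths have one vertex and $2n_y\le N$. Otherwise a vertex $t\in T$ occurs at most $N+n_t-n_v\le N$ times. It lies on at most $j-n_v$ cycles through $v$, and so on at least $n_v$ paths and cycles inside $T$. By~\eqref{eq:paths} there are at least $n_v$ paths inside $T$, so $2n_v\le N$.

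By Hall's theorem we can match the last vertices with the first vertices so that no vertex is matched with itself. The edge at a last vertex gets its partner as its class. The numbers of edges of class $y$ at $x$ now form a matrix with zero diagonal and line sums $j$. Subtracting its off-diagonal entries from $k'$ gives a sum of permutation matrices with zero diagonal, one for each copy. We assign these derangements to the copies as their arcs. Every $x\in Q$ then has exactly $k'$ edges of each class other than $x$. The derangements of $O(1)$ copies may be prescribed in advance.

We use this freedom to colour each edge $xy$ inside $Q$. Suppose it has class $i$ at $x$ and $i'$ at $y$. Colours will also have classes, and we use fresh colours from $Y$. If $i=i'$, the edge gets a colour of class $i$. Otherwise take colours $b_1,b_2$ of classes $i,i'$, and a bijection $\psi\colon Q\setminus\{i,x\}\to Q\setminus\{i',y\}$ without fixed points, with $\psi(y)=i$ if $y\ne i$. For each $t$ in its domain prescribe a copy with arcs $t\to i$ and $\psi(t)\to i'$, and colour these two edges $b_1$ and $b_2$. If $y\ne i$, interchange the two colours at the copy with $t=y$. Colour $xy$ with $b_1$, and use $b_1,b_2$ nowhere else at $Q$. This colouring is proper. These copies all see $b_2$, which is missing at both $i$ and $i'$. Every vertex other than $i$ has lost one edge and one colour of class $i$, and similarly for $i'$.

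Now let $Q$ be open. Deleting $v$ turns the cycles through it into paths, and we obtain $N\ge j$ paths by~\eqref{eq:paths}. The edge at the last vertex of each path gets class $v$. Let $D(x,y)$ count the arcs $x\to y$ after all paths are closed through $v$. The matrix on $T\cup\{v\}$ with off-diagonal entries $k-D(x,y)$, entry $N-j$ at $(v,v)$ and zeros elsewhere has all line sums equal to the number of copies. It is a sum of $k-O(\eps\Delta)$ complete sets of the $\delta-1$ non-trivial cyclic shifts and $O(\eps\Delta)$ further permutations, none of which fixes a vertex of $T$.

We may assume that the number of complete sets is divisible by $\delta$. Form bundles of $\delta$ complete sets and at most one further permutation. Allot copies to the bundles, using only copies with $z\notin Q$ for bundles with a further permutation. Within each bundle, distribute the permutations uniformly at random. If $s=T\cup\{z\}$ gets $\pi$, then $ts$ has class $\pi(t)$ for $t\in T$, and $\{\pi(v)\}$ is requested on $zs$ unless $\pi(v)=v$. Every $t\in T$ now has exactly $k$ edges of each class other than $t$, and
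\begin{equation}\label{eq:copy}
1/\delta\le\PP(\pi(x)=y)\le1/\delta+3/\delta^2\qquad(x\ne y).
\end{equation}
In this open case the vertices of $T$ are padded with dummies to degree $k(\delta-1)$ rather than $\Delta$. All their dummies have class $v$.

An edge is \emph{pure} if it joins a rigid vertex to a copy of its group carrying a derangement, and has no outer request. Let $F$ consist of the real edges that are neither pure nor coloured from $Y$. With one trial for each node and each bundle, this completes the scheme.

\paragraph{Allocations}
The \emph{naive} choice of $\omega_f$ draws it from $\nu$ conditioned on suiting $f$. On an edge with a small end, every label $S$ is requested with conditional probability $O(\nu(S))$. So a naive choice contributes $O(1)$ to the load. The same holds for edges with two big ends, except that the $O(1)$ edges inside a group may contribute polylog.

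\begin{claim}\label{cl:rigid}
Every rigid vertex $x$ has an allocation of load at most $(1-\beta/3)K$.
\end{claim}

\begin{pf}
The $o(\Delta)$ edges not leading to copies with derangements are treated naively. This settles closed groups. In an open group, fix a class and consider its edges at $x$ leading to such copies $T\cup\{z\}$ and having an outer request. Their expected number is at most $2k/\delta$. Those whose request is in a part not heavy for $x$ are treated naively.

For a label $S$ of a heavy part, let $\alpha(S)\nu(S)k$ be the expected number of these edges requesting $S$. At most $(1-\beta)\Delta$ copies meet $S$. For singletons this follows from Claim~\ref{cl:groups}(ii), and for pairs from the diameter bound in (i). At each such copy, $S$ is requested on our edge with probability at most $(1+2\theta)\nu(S)$, independently of the class. So~\eqref{eq:copy} gives $\alpha(S)\le1-3\beta/4$.

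For a request $S$ in a part $P$, condition the naive choice further on $\sum_{P'\ne P}\alpha(\omega_{P'})\le\beta/4$. As $\sum_S\alpha(S)\nu(S)\le2/\delta$, this event has probability at least $1-8/(\beta\delta)$ by Markov's inequality. Every labelling that can be chosen has $\sum_{P'}\alpha(\omega_{P'})\le1-\beta/2$. Different classes use different labels of the group of $x$, each of probability $1/\delta-o(1)$. Hence the load is at most
$$\left(\frac{1-\beta/2}{1-8/(\beta\delta)}+\frac2\delta+o(1)\right)K\le(1-\beta/3)K.\quad\Box$$
\end{pf}

Now fix a non-rigid big vertex $x$. We omit its edges to its own group, and its $O(\Delta^{0.1})$ edges to leftover nodes of other heavy groups. In the calculations we keep these edges and ignore the requests that caused their omission.

A \emph{slot} is an edge at $x$, possibly a dummy, together with a cyclic order if the edge leads to a hyperedge. Its weight is $1/\Delta$ times the probability of that order, so the weights sum to $1$. A slot is a \emph{donor for $y$} if $\{y\}$ is never requested on it. For $y$ outside the part of $x$, the donors have weight at least $d(x,y)-o(1)$. Indeed, $\{y\}$ is requested only at hyperedges where $x$ is eligible for $y$, apart from $o(\Delta)$ nodes if $y$ is rigid.

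We first choose the label of the part containing $x$.

\begin{claim}\label{cl:own}
Suppose $x$ lies in a group $Q$. Each slot $f$ can be given a random label of $Q$ that avoids $x$ and agrees with its request, so that the laws $\lambda_f$ and their weighted average $\bar\nu$ satisfy:
\begin{enumerate}[(i)]
\item $\Delta\bar\nu\le(1-\eta^2)K\nu$;
\item $\lambda_f(S)\ge\bar\nu(S)/200$ outside a set of slots of weight $o(1)$, for every label $S$, except for $S=\emptyset$ when $Q$ is open. In that case $\bar\nu(\emptyset)=\eta^2$.
\end{enumerate}
\end{claim}

\begin{pf}
If $Q$ is open, then $x=v$. Put $\bar\nu(\emptyset)=\eta^2$ and $\bar\nu(\{t\})=(1-\eta^2)/(\delta-1)$ for $t\in T$. The requests at copies are uniform on $T$, and the other slots with a request from $Q$ have weight $O(\eps)$. The slots without one have weight at least $\sqrt\eps/2$. They share the rest of $\bar\nu$ equally, each getting $\lambda_f(\{t\})=1/(\delta-1)+o(1)$.

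Otherwise let $\bar\nu$ be $\nu$ conditioned on avoiding $x$, so (i) follows from~\eqref{eq:q}. Let $\rho_f(S)$ be the probability that $S$ is requested, and put $\lambda_f^0=\max\{\rho_f,\bar\nu/200\}$. It suffices to show that each $\lambda^0_f$ has mass at most $1$ and that their average is at most $\bar\nu$. The rest of $\bar\nu$ can then be shared in proportion to the missing masses.

In a wide group, a slot has no request from $Q$ with probability at least $0.008>1/200$, so the mass is at most $1$. In a loose group, suppose $m$ singletons can be requested on $f$. On these $\lambda^0_f=\rho_f$. If $m\le\delta-2$, then the probability of no request and the $\bar\nu$-mass of the other labels both equal $1-m/(\delta-1)+o(1)$. If $m=\delta-1$, the former is at least $0.008\eta$, and the latter is at most $2h$ by~\eqref{eq:q}. Again the mass is at most $1$.

The bound on the average is clear for $\emptyset$ and for pairs. For a singleton $\{y\}$ write $d=d(x,y)$ and $\sigma=\bar\nu(\{y\})\ge(1-h)p'$. It can be requested on slots of total weight $1-d$. In a wide group the average is at most $((1-d)(1+d/2)+d/200)\sigma\le\sigma$. In a loose group it is at most $(1-d+d/200)\sigma+O(\eps^2)$, which suffices if $d\ge\eps$.

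If $d<\eps$, then $x,y$ are twins and $\rho_f(\{y\})\le\sigma+O(\eta)$ for all $f$. Since $\sum_{z\in Q\setminus\{x\}}c(x,z)\ge0.99\delta$, slots of weight at least $1/2$ lead to hyperedges of size $\delta$ that contain $y$ and at which $Q$ is large. On these,~\eqref{eq:twin} gives $\rho_f(\{y\})\le\sigma-\Omega(\eps^2)$. As $\eta=\eps^3$, the claim follows.
$\Box$
\end{pf}

\begin{claim}\label{cl:alloc}
Every non-rigid big vertex $x$ has an allocation of load at most $(1-\eta^2)K$.
\end{claim}

\begin{pf}
If $x$ lies in a group, we condition on the label $S$ given by Claim~\ref{cl:own}. For $S=\emptyset$ in an open group, the naive choice of the other labels has load $O(\eta\Delta)$. For any other $S$, multiply the weight of each slot by $\lambda_f(S)/\bar\nu(S)$. The law of the request of this group on a slot does not depend on earlier turns. So the other parts still follow their rules after the conditioning.

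Whether or not $x$ lies in a group, we now have weights $w_f$ summing to $1$, and the donors for a far vertex $y$ in another part have weight at least $d(x,y)/400$. Let $\nu$ refer to the heavy parts not containing $x$. We shall couple the requests with labellings of laws $\mu_f=O(\nu)$ such that
\begin{equation}\label{eq:goal}
\sum_fw_f\mu_f\le\begin{cases}\nu&\text{if $x$ lies in a group,}\\(1+\frac\theta{2\delta})\nu&\text{otherwise.}\end{cases}
\end{equation}
This suffices, by Claim~\ref{cl:own}(i) in the first case. In the second the load is at most
$$\frac{1+\theta/(2\delta)}{1-(1-\theta)/\delta}\,\Delta\le\frac{1+\theta/(2\delta)}{1+\theta/(\delta-1)}\,K.$$

We start with $\mu_f=\nu$ and use two operations. Let $m$ be the law of a label, let $\rho(S)$ be the probability that $S$ is requested, and let $|\cdot|$ denote total mass. Put
$$t=\frac{1-|\rho|}{1-|\rho|+|(\rho-m)^+|},\qquad m'=\rho+t(m-\rho)^+,$$
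with $t=1$ if $\rho=m$. Then $m'$ is a probability distribution. An \emph{adjustment} keeps the label $S$ with probability $\min\{1,m'(S)/m(S)\}\ge t$, and otherwise \emph{moves} to a label drawn in proportion to $(\rho-m)^+$. The new label has law $m'\ge\rho$, so it can be coupled with the request to agree with it. Call $S$ \emph{boosted} if $\rho(S)>m(S)$. A boosted label is requested whenever it occurs, and $m'\le m$ on the other labels.

Every move will lead from a labelling $\omega$ to a labelling $\omega'$ whose new label is $\{y\}$, with $y$ far from $x$. We \emph{compensate} it by transferring the same weighted mass from $\omega'$ back to $\omega$ in the measures of the donors for $y$, in proportion to their masses at $\omega'$. This restores $\sum_fw_f\mu_f$ and violates no request of a donor.

Call a slot \emph{stubborn} if the vertices for which $x$ is eligible form a non-empty subset of one narrow group not containing $x$. Only that group places requests on it.

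\emph{Slots that are not stubborn.} Follow the turns at the node. At the turn of each heavy part, adjust its label with $m=\nu$ and with $\rho$ the law of its request given the earlier turns. Then sample the rest of the turn given this request. Requests of kind (C) have probability at most $1/(2\delta-2)$ here, so boosts come only from (R1)--(R3). A boosted label is therefore a singleton $\{y\}$ with $y$ far from $x$ and
$$\rho(\{y\})\le(1+\kappa d(x,y))\,\nu(\{y\}).$$
By saturation, nothing is boosted once $a$ boosted labels have been requested.

At a large loose part we have $1-|\rho|\ge\frac1{\delta-1}-o(1)$ and $|(\rho-\nu)^+|<1/\delta$. At a large wide part these quantities are at least $0.008$ and at most $2\kappa$. Thus $t\ge1/2$ at each large part. At the other parts $|\rho|\le0.51$, and the masses $|(\rho-\nu)^+|$ sum to at most $9\theta/\gamma$. So any initial labelling stays unchanged with probability at least $1/9$, and $\mu_f\ge\nu/9$.

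Fix $\omega'$, and count the mass of each move into $\omega'$ with the factor $1/d(x,y)$. We claim that the total is at most
$$((1+\kappa)^a-1)\,\nu(\omega')\le2a\kappa\,\nu(\omega').$$
To see this, measure probabilities relative to $\nu$, one part at a time. A turn at which the label of $\omega'$ is not boosted contributes nothing and multiplies later contributions by at most $1$. A turn at which it is boosted contributes at most $\kappa$, multiplies later contributions by at most $1+\kappa$, and uses one of the $a$ boosted requests. Backward induction on the turns gives the bound. In particular $\mu_f\le2\nu$, and the moves out of any $\omega$ have mass at most $2\nu(\omega)$.

The donors for $y$ hold weighted mass at least $d(x,y)\nu(\omega')/3600$ at $\omega'$. Compensating all moves at once thus takes from each slot at most a fraction $7200a\kappa<1/2$ of its mass at $\omega'$. It adds at most $14400\nu/\beta$ to each $\mu_f$. Now $\sum_fw_f\mu_f=\nu$ and $\nu/18\le\mu_f\le C\nu$, with $C=2+14400/\beta$. Stubborn slots have $\mu_f\ge\nu/2$.

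\emph{Stubborn slots.} Let $f$ be stubborn with a heavy group $P$, and let $m$ be the marginal of $\mu_f$ on $P$. On labels that can be requested, compensation has kept $m\ge\nu$. By (R3), Step~2 and~\eqref{eq:copy}, $\rho-m$ is at most $3/\delta^2$ on singletons and at most $0$ elsewhere. Adjust the label of $P$, keeping the other labels. As $\nu/2\le\mu_f\le C\nu$, the moves into any $\omega'$ have mass at most $12C\nu(\omega')/\delta$.

If $x$ lies in a group, the stubborn slots originally had weight at most $6\gamma$, while $d(x,y)>1/5$ for $y\in P$. So the donors for $y$ that are not stubborn hold at least $\nu/36000$. We compensate using these and obtain~\eqref{eq:goal}.

If $x$ lies in no group, we adjust with $\rho/(1+\frac\theta{2\delta})$ in place of $\rho$. Then $t\ge\theta/10$, so all slots retain $\mu_f\ge\theta\nu/20$. The donors for any far $y$ hold at least $\beta\theta\nu/40>12C\nu/\delta$, and we can compensate. Finally we restore the true law of the request on each stubborn slot. To do so, we discard a fixed fraction of its mass carrying no request and multiply by $1+\frac\theta{2\delta}$. This gives~\eqref{eq:goal}.
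$\Box$
\end{pf}

\paragraph{Completing the colouring}
By Claims~\ref{cl:rigid} and~\ref{cl:alloc} we may apply Lemma~\ref{lem:round}. At each rigid vertex of an open group we name the set of pure edges of class $v$ leading to copies with $z\notin Q$. This set then has size $\Omega(\sqrt\eps\Delta)$.

Choose the private colours from $Y$ greedily, so that two groups get disjoint sets if their nodes $s_0$ belong to adjacent vertices. For each tight group separately, divide its non-private colours into classes. A colour of $X\cup Z$ has class $t\in T$ if its label is $\{t\}$, and class $v$ otherwise. By Lemma~\ref{lem:round}(iv), each class gets at most $k-\Omega(\eta^3\Delta)$ colours in this way. Distribute $Y$ so that all classes of a closed group have $k'$ colours. In an open group, give $k$ colours to each class in $T$, and the remaining $k-(k(\delta-1)-\Delta)$ to class $v$.

No rigid vertex has more real edges of a class than there are colours in it. So we can give its uncoloured pure edges distinct unused colours of their classes. In an open group we begin with the edges of class $v$ leading to copies $T\cup\{v\}$, and give them colours of $X$ with the label $\{v\}$. This is possible because only $O(\eta\Delta)$ colours of class $v$ are of another kind, and the named set is larger than that.

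The colouring is proper. At a copy with a derangement all classes are distinct, and the interchanges in Step~3 preserve its palette. Apart from rigid vertices and copies, a vertex gets colours of $Y$ from at most one group, in Step~1. Here we use that a small vertex has at most one node with both big and small neighbours. Such a vertex has at most two colours of $Y$, unless it contains a node $s_0$, in which case it has $\delta$.

It remains to check that each vertex sees a colour missing at any given neighbour.

\emph{Small vertex, big neighbour $y$.} Let $s$ be the node adjacent to $y$. If $y$ is rigid, the colours of class $y$ are missing at $y$, apart from the colours $b_1$ of Step~3, which were dealt with there. The node $s$ sees a colour of class $y$ by Steps~2 and~3, or a suitable private colour by Step~1. Now let $y$ be non-rigid. If $s$ is not a hyperedge, it sees a colour of $Z$. If it is a hyperedge, it sees a colour of $X$ blocking $y$, unless it is a node $s_0$. In that case it has more colours of $Y$ than $y$ has.

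\emph{Two small vertices.} If the first contains a node $s_0$, at most two of its $\delta$ private colours occur at the second. Otherwise it has an edge of $F$ not leading to the second, and Lemma~\ref{lem:round}(ii) applies.

\emph{Big vertex $x$, neighbour $y$.} If $y$ is small, compare degrees. So let $y$ be big. If $x$ is rigid, it uses all but $o(\Delta)$ of the colours of $X$ that do not block it, and $\Omega(\Delta)$ of these block $y$ by Lemma~\ref{lem:round}(iv). If neither is rigid, the first part of Lemma~\ref{lem:round}(iii) applies.

Finally let $x$ be non-rigid and $y\in Q$ rigid. We verify the hypothesis of the second part of Lemma~\ref{lem:round}(iii). If $x\in Q$, it holds because of the edges to copies. Otherwise, apart from $O(1)$ edges, each edge at $x$ has no request from $Q$ other than $\{y\}$ with probability at least $1/\delta$, by Step~2 and~\eqref{eq:copy}. The only exceptions are stems when $Q$ is closed and $y=v$. If these form more than half of the edges at $x$, then $x$ is bad and sees the colour $b$, which is missing at $v$.

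We have constructed an inclusion-free colouring with $K=\lceil(1+\frac1{\delta-1})\Delta\rceil$ colours.
$\Box$

\end{document}
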